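\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}{Open Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\Det}{\mathsf{CC}_{\mathtt{det}}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\Concat}{\mathsf{Concat}}
\newcommand{\Mean}{\mathsf{Mean}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Flow}{\mathsf{Flow}}
\newcommand{\cbs}{\mathsf{cbs}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\clip}{\operatorname{clip}}
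\newcommand{\param}{p,n,\eps,\lambda_A,\lambda_B}
\newcommand{\cube}{\mathcal{Q}}

\title{Tight Bounds on the Communication Complexity\\ of Fixed Point Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players each hold a Lipschitz function from $[0,1]^n$ to $[0,1]^n$ and want to agree on an $\eps$-approximate fixed point of the composition. Ganor, Karthik, and P\'alv\"olgyi proved a randomized communication lower bound of $2^{\Omega(n)}$ for this kind of problem in the Euclidean and max norms, for one choice of $\eps$ and of the Lipschitz constants. They asked what happens when $n$ is fixed and $\eps$ tends to $0$.

We show that the randomized and the deterministic communication complexity are both
\[
\bigl(\Theta(1/\eps)\bigr)^{n-1}
\]
for every $n\ge2$, every $\ell_p$ norm, all sufficiently small $\eps$, and every pair of Lipschitz constants whose product exceeds $1$. The hidden constants depend only on the Lipschitz constants. We obtain the same bounds for the mean and the concatenation of two functions.

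As a consequence, finding a panchromatic simplex of a Sperner-coloring needs polynomial communication as soon as each player holds three colors, which first happens in dimension five. An efficient protocol was known in all the remaining cases.
\end{abstract}

\section{Introduction}\label{sec:intro}

Every continuous map from a cube to itself has a fixed point \cite{B12}, and many existence theorems in economics, such as Nash's \cite{N51}, rest on this fact. When the map is determined jointly by several agents, one may ask how much they must tell each other before they can locate a fixed point, even approximately.

Roughgarden and Weinstein \cite{RW16} gave this question the following form. Player $A$ knows a $\lambda_A$-Lipschitz function $f_A:[0,1]^n\to[0,1]^m$, player $B$ knows a $\lambda_B$-Lipschitz function $f_B:[0,1]^m\to[0,1]^n$, and they look for a point $z$ with $\|f_B(f_A(z))-z\|_p\le\eps$. Following Ganor, Karthik, and P\'alv\"olgyi \cite{GKP21}, we call this the \emph{Composition Brouwer problem} and write $\Comp_{\param}$. That paper also introduced the \emph{Mean} and \emph{Concatenation Brouwer problems}, in which the two functions are averaged or written side by side. We write $\CC$ and $\Det$ for randomized and deterministic communication complexity.

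The main theorem of \cite{GKP21} says that there are constants $\eps,\lambda_A,\lambda_B$ for which
\[
\CC(\Comp_{\param})=2^{\Omega(n)}\qquad\text{for }p\in\{2,\infty\}.
\]
It gives no information in a fixed dimension, or about the dependence on $\eps$. Its proof takes $m$ to be a large multiple of $n$, and it uses Lipschitz extension theorems that tie it to these two norms.

\subsection{Tight Bounds in Every Dimension and Norm}

Our main result determines the complexity as a function of $n$ and $\eps$ together. Unless stated otherwise, $m=n$.

\begin{theorem}\label{thm:main}
Let $\lambda_A,\lambda_B>0$ satisfy $\lambda_A\lambda_B>1$. There are $c,C>0$, depending only on $\lambda_A$ and $\lambda_B$, such that for all $n\ge2$, all $p\in[1,\infty]$, and all $0<\eps\le c$,
\[
\left(\frac{c}{\eps}\right)^{n-1}\le\ \CC(\Comp_{\param})\ \le\ \Det(\Comp_{\param})\ \le\left(\frac{C}{\eps}\right)^{n-1}.
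\]
One can take $c$ to be an absolute constant times $\min\{1,\lambda_B\}\cdot\min\{1,\lambda_A\lambda_B-1\}$.
\end{theorem}

For small constant $\eps$, this extends the bound of \cite{GKP21} to all $\ell_p$ norms and all $\lambda_A\lambda_B>1$. For fixed $n$ it gives $\Theta(\eps^{-(n-1)})$, with no logarithmic gap; two functions on the square already need $\Theta(1/\eps)$ bits. This answers Open Question~3 of \cite{GKP21}, which asked for a bound of $(1/\eps)^{\Omega(1)}$, whenever $\lambda_A\lambda_B>1$.

Neither hypothesis can be dropped. For $n=1$ one can use bisection, and for $\lambda_A\lambda_B\le1$ the complexity is polynomial in $n$ and $1/\eps$. In fact, for constant $\lambda_B$ the dependence on $n$ changes from linear to exponential when $\lambda_A\lambda_B-1$ is of order $\eps$ (compare Theorem~\ref{thm:main} with Proposition~\ref{prop:easy}).

The same construction settles the other two problems.

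\begin{theorem}\label{thm:others}
The upper and lower bounds of Theorem~\ref{thm:main} hold, with constants depending only on $\lambda_A$ and $\lambda_B$, for
\begin{enumerate}
\item $\Mean_{\param}$, if $n\ge2$ and $\lambda_A,\lambda_B>1$;
\item $\Concat_{\param}$, if $n\ge4$ is even and $\lambda_A,\lambda_B>2$.
\end{enumerate}
\end{theorem}

Open Question~1 of \cite{GKP21} concerns the composition of $k$ functions, each $\lambda$-Lipschitz and held by a different player. For constant $\eps$, the bounds given there are $2^{\Omega(n)}+k$ and $\lambda^{O(nk)}$. In the max norm we show that the upper bound is the correct one when $n,k\ge4$ and $\lambda\ge2$ (Corollary~\ref{cor:multi}).

\subsection{Outline of the Lower Bound}

We follow the route from a query problem, through a lifting theorem, to a Brouwer function, as in \cite{BR17,GR18,GKP21}. To reach the exponent $n-1$ we cannot spend a single dimension on the lifting gadget.

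\begin{enumerate}
\item We consider the problem of finding a vertex at which a flow is not conserved. On a nonblocking switching network with $r^{n-1}$ terminals, it has critical block sensitivity $\Omega(r^{n-1})$. The lifting theorem of G\"o\"os and Pitassi \cite{GP18} turns this into a communication lower bound.
\item We represent each vertex by a square, and the flow through a side of the square by the winding number of a planar vector field along that side. The field has to be a sum $a+b$, where player $A$ builds $a$ and player $B$ builds $b$, and neither of them knows the flow. The key step shows that the players can fill in the square separately so that $a+b$ has no zero whenever the flow is conserved. This works because a certain fundamental group is abelian.
\item We place the squares in an $n$-dimensional cube of side $O(r)$, well separated in the $\ell_p$ norm, and extend the two fields to fields $F_A,F_B$ on the cube.
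\item The players take $f_A=\mathrm{id}+\eta F_A$ and $f_B=\mathrm{id}+\eta F_B$ for a small constant $\eta$. The displacement of $f_B\circ f_A$ is then $\eta(F_A+F_B)+O(\eta^2)$.
\end{enumerate}

\subsection{Sperner Problem}

In the \emph{Concatenation Sperner problem} $\Sp^t_{d,N}$ of \cite{GKP21}, a public triangulation of the $d$-simplex with $N$ vertices carries a Sperner-coloring. Player $A$ knows $t$ of the color classes, player $B$ knows the other $d+1-t$, and they look for a panchromatic simplex. It is shown there that $O(\log^2N)$ bits suffice if one player has at most two colors, and that $N^{\Omega(1)}$ bits are needed when $d=\Omega(\log N)$. We show that every case not covered by that protocol is hard.

\begin{theorem}\label{thm:sperner}
Fix $d$ and $t$ with $3\le t\le d-2$, and let $k=\min\{t-1,d-t\}$. On the standard triangulation of the $d$-simplex,
\[
\CC(\Sp^t_{d,N})=\Omega\bigl(N^{(2k-1)/d}\bigr).
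\]
\end{theorem}

For example, $\CC(\Sp^3_{5,N})=\Omega(N^{3/5})$. Open Question~2 of \cite{GKP21} asks about $t=\lfloor d/2\rfloor$ for constant $d>4$. The answer is positive for all $d\ge6$. For $d=5$ that split leaves one player with two colors, and the hard split is $t=3$.

\subsection{Related Works}

\noindent\textbf{Communication Complexity.}
The lower bound of \cite{RW16} is for a discretized problem that need not have a solution. Babichenko and Rubinstein \cite{BR17} and G\"o\"os and Rubinstein \cite{GR18} used lifted Brouwer functions of large dimension to prove lower bounds for Nash equilibria. In fixed dimension, the closest work is that of Hollender and Rubinstein \cite{HR23} on cake cutting. They prove a polynomial lower bound for an End-of-Line problem with at least three parties, embed it in the plane, and remark that it makes various total communication versions of Brouwer's problem hard in two dimensions. We know of no earlier bound with the optimal exponent for any of the three problems studied here.

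Our first step is modeled on the sensitivity bounds for Tseitin formulas on routable graphs \cite{GP18} and for End-of-Line on butterflies \cite{GR18}. The idea of reaching one input from two different critical inputs comes from those papers. We use a network of the kind introduced by Clos \cite{Clos53}, which avoids logarithmic losses.

\medskip\noindent\textbf{Query Complexity.}
Hirsch, Papadimitriou, and Vavasis \cite{HPV89} introduced the method of encoding a path as a thin disturbance of a default displacement field, and our third step is a variant of it. On a grid of side $L$ in fixed dimension $n$, Chen and Deng \cite{CD08} proved that the deterministic query complexity is $\Theta(L^{n-1})$. Our protocol adapts the divide-and-conquer method of these two papers. Chen and Teng \cite{CT07} proved a randomized lower bound of $(L/2^{O(n)})^{n-1}$, and Rubinstein \cite{R16} obtained $2^{\Omega(n)}$ for constant $\eps$ in the Euclidean norm. Our construction also gives a randomized query lower bound of $(\Omega(1/\eps))^{n-1}$, uniformly in $n$ and $p$ (Remark~\ref{rem:query}).

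\subsection{Organization of the Paper}
Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:problems} defines the Brouwer problems. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:sperner} treats the Sperner problem.

\section{Preliminaries}\label{sec:prelim}

As in \cite{GKP21}, all norms are normalized.

\begin{definition}[Normalized norms]
For $z\in\R^n$ and $1\le p<\infty$, let $\|z\|_p=\bigl(\frac1n\sum_i|z_i|^p\bigr)^{1/p}$. Let $\|z\|_\infty=\max_i|z_i|$.
\end{definition}

Thus $\|z\|_1\le\|z\|_p\le\|z\|_\infty$. Lipschitz constants refer to $\|\cdot\|_p$ unless we say otherwise. We write $\clip$ for the map that moves each coordinate to the nearest value allowed in a given cube. It is $1$-Lipschitz for every $p$.

Randomized protocols use public coins and err with probability at most $1/4$. The output is determined by the transcript and the coins.

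\begin{definition}[Critical block sensitivity \cite{HN12}]
Let $\mathcal S$ be a search problem on Boolean inputs in which every input has a solution. An input is \emph{critical} if its solution is unique. A \emph{solver} $\Phi$ assigns a solution to every input. A set of coordinates is \emph{sensitive} for $\Phi$ at $X$ if flipping these coordinates of $X$ changes the value of $\Phi$. Then $\cbs(\mathcal S)$ is the largest $b$ such that every solver has $b$ pairwise disjoint sensitive sets at some critical input.
\end{definition}

Given $g:\mathcal X\times\mathcal Y\to\{0,1\}$, the problem $\mathcal S\circ g$ is as follows. Player $A$ gets a symbol $x_i\in\mathcal X$ and player $B$ gets a symbol $y_i\in\mathcal Y$ for each coordinate $i$. They must solve $\mathcal S$ on the input $X_i=g(x_i,y_i)$.

\begin{theorem}[G\"o\"os and Pitassi \cite{GP18}, building on \cite{HN12}]\label{thm:GP}
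There is a fixed function $g:\mathcal X\times\mathcal Y\to\{0,1\}$ on finite sets such that $\CC(\mathcal S\circ g)=\Omega(\cbs(\mathcal S))$ for every $\mathcal S$.
\end{theorem}

We fix this $g$ throughout. We also use the Lov\'asz Local Lemma \cite{EL75} in its usual form. If each of finitely many events has probability at most $P$ and is mutually independent of all but $\Delta$ of the others, and $eP(\Delta+1)\le1$, then with positive probability none of them occurs.

\section{Brouwer Fixed Point Communication Problems}\label{sec:problems}

\begin{definition}[Brouwer Problems \cite{RW16,GKP21}]
The parameters $\param$ are public. Player $A$ holds a $\lambda_A$-Lipschitz function $f_A$, and player $B$ holds a $\lambda_B$-Lipschitz function $f_B$. They must output $z\in[0,1]^n$ with $\|f(z)-z\|_p\le\eps$, where $f$ is defined as follows.
\begin{itemize}
\item In $\Comp_{\param}$, we have $f_A,f_B:[0,1]^n\to[0,1]^n$ and $f=f_B\circ f_A$.
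\item In $\Mean_{\param}$, we have $f_A,f_B:[0,1]^n\to[0,1]^n$ and $f=(f_A+f_B)/2$.
\item In $\Concat_{\param}$, we have $f_A,f_B:[0,1]^n\to[0,1]^{n/2}$ and $f=(f_A,f_B)$.
\end{itemize}
\end{definition}

The definition of $\Comp$ in \cite{GKP21} allows any intermediate dimension $m=O(n)$. Our upper bounds hold for all such $m$. A lower bound for $m=n$ implies the same bound for every multiple of $n$: player $A$ repeats her output, and player $B$ averages the copies before applying his function. Neither operation increases a normalized Lipschitz constant.

\section{Upper Bound on Brouwer Problems}\label{sec:upper}

\begin{lemma}\label{lem:upper}
For all $\lambda_A,\lambda_B$ there is $C$ such that, for $n\ge2$, $p\in[1,\infty]$, and $\eps\le1/2$, each of the three problems has a deterministic protocol with at most $(C/\eps)^{n-1}$ bits.
\end{lemma}

\begin{proof}
In each problem $f(z)=\Psi(z,f_A(z))$, where $f_A$ has $m=O(n)$ coordinates and $\Psi$ is a continuous map into $[0,1]^n$ known to player $B$. Choose $L=L(\lambda_A,\lambda_B)\ge1$ so that $f$ and $f_A$ are $L$-Lipschitz and $\Psi$ is $L$-Lipschitz in its second argument. Let $k$ be the least power of two with $k\ge4L^2/\eps$.

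At each point of the grid with spacing $1/k$, player $A$ rounds the coordinates of $f_A$ down to multiples of $L/k$. Let $\tilde f_A$ be the multilinear interpolation of the rounded values. It is within $2L/k$ of $f_A$, so the continuous map $\tilde f(z)=\Psi(z,\tilde f_A(z))$ is within $\eps/2$ of $f$. It suffices for player $B$ to learn an exact fixed point of $\tilde f$. He then announces it to within $\eps/(4L)$ in each coordinate.

The rounded values at adjacent grid points differ by $L/k$ times an integer vector whose entries have absolute values summing to at most $2m$. There are $2^{O(m)}$ such vectors. So after a first value, which costs $O(m\log k)$ bits, player $A$ can send the values on a connected set of grid points with $O(m)$ bits per point.

She first sends the values on the boundary of the cube. Player $B$ now knows $\tilde f$ on the boundary. If it has no fixed point there, then $z\mapsto z-\tilde f(z)$ has degree one on the cube. The players then halve the current box repeatedly, cycling through the $n$ directions, and player $A$ sends the values on each cut. Either player $B$ finds a fixed point on the cut, or by additivity of the degree he can name a half of nonzero degree. In the end a single cell of nonzero degree remains. It contains a fixed point, and player $B$ knows $\tilde f$ on all of it.

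The boundary has at most $2n(2k)^{n-1}$ grid points. The cuts have at most $n\sum_{j\ge0}(2k/2^j)^{n-1}\le2n(2k)^{n-1}$ grid points in total. Hence the cost is $O(n^2)(2k)^{n-1}\le(C/\eps)^{n-1}$.
\end{proof}

The next observation is the classical iteration for contractions. See \cite{Dia25} for a study of slightly expansive maps in the query model.

\begin{proposition}\label{prop:easy}
If $\eps\le1/2$ and $\lambda_A\lambda_B\le1+\eps/4$, then $\Det(\Comp_{\param})=O\bigl(\frac n\eps\log^2\frac{2+\lambda_B}{\eps}\bigr)$.
\end{proposition}

\begin{proof}
The map $f'=(1-\eps/2)f$ sends the cube to itself, is within $\eps/2$ of $f$, and is $(1-\eps/4)$-Lipschitz. Let $z^*$ be its fixed point. The players iterate $f'$ with error at most $\eps^2/32$ per step, which costs $O(n\log\frac{2+\lambda_B}\eps)$ bits per step. After $j$ steps they are within $(1-\eps/4)^j+\eps/8$ of $z^*$. For some $j=O(\frac1\eps\log\frac1\eps)$ this is at most $\eps/4$, and then their point $z$ satisfies $\|f(z)-z\|_p\le\eps/2+2\|z-z^*\|_p\le\eps$.
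\end{proof}

\section{Lower Bound on Brouwer Problems}\label{sec:lower}

In this section we fix $n\ge2$, $p\in[1,\infty]$, and an integer $r\ge2$, and we put $d=n-2$. A constant is \emph{absolute} if it depends on none of these.

\subsection{A Flow Problem on a Switching Network}

\begin{definition}[Flow Problem]
Let $H$ be an undirected graph with a root $v_0$. An input to $\Flow_H$ consists of bits $X_{vv'}$ and $X_{v'v}$ for the two arcs of each edge $vv'$. The \emph{excess} of a vertex is
\[
\exc_X(v)=\mathbf 1[v=v_0]+\sum_{v'\sim v}(X_{vv'}-X_{v'v}).
\]
A solution is a vertex of nonzero excess.
\end{definition}

The excesses sum to one, so a solution always exists. Our graph comes with a layout. Each vertex has a \emph{position} $\pos(v)\in\Z^2$, consisting of a column and a row, and two \emph{addresses} $w^-(v),w^+(v)\in\Z^d$. The addresses will locate the left and right sides of the square of $v$ in the remaining $d$ dimensions.

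\begin{lemma}\label{lem:host}
For every integer $T\ge1$ there is a rooted graph $H$ with a layout such that:
\begin{enumerate}
\item[(H1)] Adjacent vertices have adjacent positions, and a vertex has at most one neighbor in each of the four directions. If $v'$ is the right neighbor of $v$, then $w^+(v)=w^-(v')$. If $v'$ is the upper neighbor of $v$, then $w^\pm(v)=w^\pm(v')$.
\item[(H2)] The two addresses of a vertex are equal or adjacent in $\Z^d$. Distinct vertices with the same position have no address in common.
\item[(H3)] Columns lie in $[0,T+32r]$. Rows and coordinates of addresses lie in $[0,11r]$. Vertices in columns less than $T$ lie in row $0$ and have both addresses equal to $0$. The root is the only vertex in column $0$.
\item[(H4)] $\cbs(\Flow_H)\ge(r^{n-1}-1)/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction.} For $0\le i\le d$, the \emph{switches of level $i$} are the elements of
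\[
W_i=\{r,\dots,5r-1\}^i\times\{0,\dots,r-1\}^{d-i}.
\]
These sets are pairwise disjoint. For $d=0$ there is a single switch. Each switch $w$ contributes an $11r\times11r$ grid graph to $H$, with all addresses equal to $2w$. The grid occupies rows $0,\dots,11r-1$. Its columns are $T+1,\dots,T+11r$ if the level is even, and $T+21r+1,\dots,T+32r$ if the level is odd.

Two switches $w\in W_{i-1}$ and $w'\in W_i$ that agree outside coordinate $i$ are joined by a \emph{link of level $i$}. Let $j=w'_i-w_i$, so $1\le j<5r$. The link lies in row $r+j$ if $i$ is odd, and in row $6r+j$ if $i$ is even. It is a horizontal path of $10r$ new vertices, filling the columns between the two grids and attached to both. From left to right, the address moves from that of the left grid to that of the right grid. It takes one unit step in coordinate $i$ within each of the first $2j$ vertices, and then stays constant.

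For each $w\in W_0$ and each row $j<r$, we attach a pendant vertex with addresses $2w$ to the left end of that row of the grid. It lies in column $T$ and is called a \emph{terminal}. For $w=0$ and $j=0$ we instead attach a horizontal path with addresses $0$ that reaches column $0$. Its left end is the terminal, and is the root $v_0$. There are $K=r^{d+1}=r^{n-1}$ terminals.

Each row of a switch has at most one link or terminal attached to it, and we call the point of attachment the \emph{port} of that row. Properties (H1) and (H3) are immediate, and so is (H2) except for link vertices. Two links in the same row have the same $j$, and their levels have the same parity. If the levels are equal, then the addresses along one link are those along the other shifted by a nonzero vector in $2\Z^d$. So they have no common address in any column. If the levels are $i$ and $i'\ge i+2$, then coordinate $i+1$ is less than $2r$ along the first link and at least $2r$ along the second. This proves (H2).

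\smallskip
\emph{Routes.} Let $s$ and $t$ be terminals at switches $u,u'\in W_0$, and let $\omega\in W_d$. The \emph{route} from $s$ to $t$ via $\omega$ climbs through the switches $(\omega_1,\dots,\omega_i,u_{i+1},\dots,u_d)$ for $i=0,\dots,d$. It then descends through the switches $(\omega_1,\dots,\omega_i,u'_{i+1},\dots,u'_d)$ for $i=d-1,\dots,0$.

Number the columns of each switch $0,\dots,11r-1$. To pass from the port of row $j$ to the port of row $j'$, a route follows row $j$ to column $j$, then column $j$ to row $j'$, and then row $j'$ to its port. This uses arcs of row $j$ directed away from its port, arcs of column $j$, and arcs of row $j'$ directed towards its port. Hence two passages with different entry ports and different exit ports share no arc.

Call a family of routes \emph{compatible} if they have distinct origins and distinct destinations, and no two use a link in the same direction. By the above, a compatible family uses each arc of $H$ at most once.

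Suppose that in a compatible family $s$ is not an origin and $t$ is not a destination. We claim that
\begin{equation}\label{eq:free}
\text{at least a third of the $|W_d|$ routes from $s$ to $t$ can be added to the family.}
\end{equation}
Choose $\omega$ uniformly at random. The link of level $i$ on which the new route climbs is uniform among $(4r)^i$ links. A route climbing one of these links starts at a switch that agrees with $u$ in coordinates $i,\dots,d$, and only $r^i$ terminals lie at such switches. So this link is taken with probability at most $4^{-i}$. The same holds for the descending link of level $i$, with destinations in place of origins. Since $2\sum_{i\ge1}4^{-i}=2/3$, claim \eqref{eq:free} follows.

\smallskip
\emph{Sensitivity.} A \emph{state} is a compatible family with one route from each terminal other than $v_0$. States exist by \eqref{eq:free}. We regard a compatible family as an input by setting its arcs to $1$. In a state, exactly one terminal is not a destination. It has excess $1$, and every other vertex has excess $0$. So states are critical.

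Fix a solver $\Phi$. Call a pair consisting of a state and one of its routes \emph{sensitive} if deleting the route changes $\Phi$. Group all pairs according to the family $\tau$ that remains after the deletion. This family misses one origin $s\ne v_0$ and two destinations $t\ne t'$. Its group consists of the $N_t$ ways to add a route from $s$ to $t$, which give states with solution $t'$, and the $N_{t'}$ ways to add a route from $s$ to $t'$, which give states with solution $t$.

We may assume that $\Phi(\tau)\ne t'$. Then all $N_t$ pairs of the first kind are sensitive, and $N_t\ge N_{t'}/3$ by \eqref{eq:free}. So at least a quarter of the pairs in every group are sensitive. Therefore some state has at least $(K-1)/4$ sensitive routes. These are disjoint sets of arcs, which proves (H4).
\end{proof}

\subsection{Splitting a Planar Field Between the Players}

Think of $\mathcal A$ and $\mathcal B$ below as the possible local inputs of the two players at a vertex, and of $\mathcal R$ as the pairs for which the vertex is not a solution. We consider all of these inputs at once.

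\begin{lemma}\label{lem:abelian}
Let $\mathcal A,\mathcal B$ be finite sets, let $\mathcal R\subseteq\mathcal A\times\mathcal B$, and let
\[
M=\{(a,b)\in\C^{\mathcal A}\times\C^{\mathcal B}:\ a_x+b_y\ne0\text{ for all }(x,y)\in\mathcal R\}.
\]
Then $M$ is connected, and the winding numbers of the functions $a_x+b_y$ around $0$ define an isomorphism $\pi_1(M)\to\Z^{\mathcal R}$.
\end{lemma}

This is a known fact about hyperplane arrangements. Up to signs, $M$ is the complement of the graphic arrangement of a triangle-free graph; see \cite{Hat75} and \cite[Section~6]{PS02}. We include an elementary proof.

\begin{proof}
For $j=(x,y)\in\mathcal R$, let $L_j=a_x+b_y$. Any three or fewer of these linear forms are independent, because three edges of a bipartite graph form a forest. The set $M$ is the complement of finitely many complex hyperplanes, so it is connected.

Define the \emph{$j$-th cut} to be the set of points of $M$ where $L_j$ is a negative real. Let $M_0$ be $M$ with all cuts removed. The slit plane $\C\setminus\R_{\le0}$ is star-shaped about every positive real, so $M_0$ is star-shaped about the all-ones vector. Therefore a path in $M$ with endpoints in $M_0$ determines an element of $\pi_1(M)$, obtained by closing it up within $M_0$. This element is unchanged by homotopies that keep the endpoints in $M_0$.

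A \emph{$j$-crossing} is a directed segment in $M$ that meets no cut other than the $j$-th, along which $\operatorname{Re}L_j<0$, and along which $\operatorname{Im}L_j$ goes from positive to negative. We claim that all $j$-crossings determine the same element $\mu_j$. For $j=(x,y)$, let $o_j$ be the point with $a_x=b_y=-1$ and all other coordinates equal to $2$. Then $L_j(o_j)=-2$, and $L_i(o_j)\in\{1,4\}$ for $i\ne j$. By star-shapedness of the slit plane, a $j$-crossing remains one as we shrink it linearly towards $o_j$. Inside a small ball about $o_j$, the $j$-crossings are exactly the segments from one open half-ball to the other. The half-balls are convex, so these crossings are all homotopic. This proves the claim.

The elements $\mu_j$ generate $\pi_1(M)$. Indeed, two cuts meet in real codimension at least two. So every loop is homotopic to a polygon that meets the cuts transversally and one at a time. Such a polygon can be subdivided into crossings, reversed crossings, and segments in $M_0$.

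The elements $\mu_j$ also commute. Let $i\ne j$. No other form $L_k$ vanishes identically on the complex subspace $\{L_i=L_j=0\}$. Hence this subspace contains a point $z$ with $\operatorname{Im}L_k(z)\ne0$ for all $k\ne i,j$. Choose vectors $z_i,z_j$ with $L_i(z_i)=L_j(z_j)=1$ and $L_i(z_j)=L_j(z_i)=0$. For small $\delta>0$, the torus
\[
\{z+\delta\sigma z_i+\delta\tau z_j:\ \sigma,\tau\in\C,\ |\sigma|=|\tau|=1\}
\]
lies in $M$ and meets no cut other than the $i$-th and the $j$-th. Its circles $\tau=1$ and $\sigma=1$ represent $\mu_i$ and $\mu_j$, so these commute.

Finally, the vector of winding numbers of $\mu_j$ is the $j$-th standard basis vector of $\Z^{\mathcal R}$. The lemma follows.
\end{proof}

Since $M$ is open, continuous maps into $M$ can be replaced by nearby Lipschitz ones while keeping any Lipschitz boundary values. Writing $S=[-1,1]^2$, we obtain the following.

\begin{corollary}\label{cor:fill}
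\begin{enumerate}
\item Every vector in $\Z^{\mathcal R}$ is the vector of winding numbers of a Lipschitz loop in $M$ with any prescribed base point.
\item A Lipschitz map $\partial S\to M$ whose winding numbers all vanish extends to a Lipschitz map $S\to M$.
\end{enumerate}
\end{corollary}

\subsection{Separating the Switches in the $\ell_p$ Norm}

Partition $[n]$ into sets $I_1,I_2$, each of size at least $n/3$. If $n\ge4$ is even, we also require that each set has equally many elements in the two halves of $[n]$. This is possible with sizes $2\lceil n/4\rceil$ and $2\lfloor n/4\rfloor$.

Let $U\subset\R^n$ be the $d$-dimensional space of vectors with mean zero on $I_1$ and on $I_2$. Every $z\in\R^n$ is uniquely of the form $\zeta_1\mathbf 1_{I_1}+\zeta_2\mathbf 1_{I_2}+u$ with $u\in U$. We write $z=(\zeta,u)$ and use the norm
\[
|z|=\max\{|\zeta_1|,|\zeta_2|,\|u\|_p\}.
\]
In particular, $|\zeta|$ is the max norm of the planar part, and $|u|=\|u\|_p$. Since $|\zeta|\le3\|z\|_1$, we have
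\begin{equation}\label{eq:equiv}
\tfrac12\|z\|_p\le|z|\le4\|z\|_p.
\end{equation}

Distinct lattice points can be very close in a normalized $\ell_p$ norm, so the addresses cannot be used as they are. We perturb them randomly, in the spirit of the thick embeddings of Kolmogorov and Barzdin (see \cite{GG12}). A \emph{piece} is a subset of $\Z^d$ consisting of one point or of two adjacent points.

\begin{lemma}\label{lem:separate}
There is an absolute integer $C_1\ge1$ such that, for every finite $W\subset\Z^d$ containing $0$, some map $\varphi:W\to U$ has the following properties.
\begin{enumerate}
\item $\varphi(0)=0$, and $\|\varphi(w)-\varphi(w')\|_\infty\le C_1\|w-w'\|_\infty$ for all $w,w'\in W$.
\item The segments spanned by the images of two disjoint pieces of $W$ are at $\ell_p$ distance at least $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $d\ge1$. Fix $i_1\in I_1$ and $i_2\in I_2$. For $w\in\R^d$, put zeros in coordinates $i_1,i_2$ and the entries of $w$ in the other coordinates, and let $\iota w$ be the $U$-component of the result. Then $\|\iota w\|_\infty\le2\|w\|_\infty$. Each entry of $w$ is a difference of two entries of $\iota w$. So the norm $\nu(w)=\|\iota w\|_1$ satisfies
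\[
\|w\|_\infty/n\le\nu(w)\le2\|w\|_\infty.
\]
Deleting coordinates $i_1,i_2$ from $\iota w$ gives a linear map on $\R^d$ of determinant $1/(|I_1||I_2|)$. It sends the unit ball of $\nu$ into $\{u:\sum_i|u_i|\le n\}$. Hence that ball has volume at most $n^2(2n)^d/d!\le C_0^d$ for an absolute constant $C_0$.

We will find an absolute $\delta>0$ and points $\psi(w)\in w+[0,1]^d$ such that the images under $\psi$ of disjoint pieces span segments at $\nu$-distance at least $\delta$. Then $\varphi(w)=\frac4\delta\,\iota(\psi(w)-\psi(0))$ is as required, with $C_1=\lceil16/\delta\rceil$.

If $d\le2$, take $\psi(w)=w$. Disjoint pieces span segments at $\ell_\infty$ distance at least $1$, and $n\le4$, so any $\delta\le1/4$ works.

If $d\ge3$, choose each $\psi(w)$ independently and uniformly from $w+[0,1]^d$, and let $1/\delta$ be an integer. For two disjoint pieces, the bad event is that their segments are at $\nu$-distance less than $\delta$. Both segments have $\nu$-length at most $4$. So if the event occurs, then for one of at most $4\delta^{-2}$ pairs of interpolation parameters, namely multiples of $\delta$, the corresponding points are within distance $5\delta$. For fixed parameters, the difference of these points is $\theta\psi(w)$ plus an independent vector, for some $w$ and some $\theta\ge1/2$. Thus the event has probability at most
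\[
P=4\delta^{-2}(10C_0\delta)^d\le4(10C_0\delta^{1/3})^d.
\]

The segment of a piece stays within $\nu$-distance $4$ of each lattice point of the piece. So the event is empty unless the points of the two pieces are within $\nu$-distance $9$. Comparing volumes, at most $(10C_0)^d$ lattice points lie within distance $9$ of a given one. Each lattice point belongs to at most $2d+1$ pieces. Hence a nonempty bad event shares a variable with at most $\Delta=4(2d+1)^2(10C_0)^d$ others. For a small enough absolute $\delta$ we have $eP(\Delta+1)\le1$ for all $d\ge3$, and the Local Lemma applies.
\end{proof}

\subsection{From the Flow Problem to Vector Fields}

Let $H$ be the graph of Lemma~\ref{lem:host} with $T=12(C_1+1)r$.

\begin{theorem}\label{thm:fields}
There are absolute constants $0<c\le1\le C$ and public sets $B_v\subset\R^n$, one for each vertex of $H$, with the following property. Put $R=Cr$ and $\cube=[-R,R]^n$. From their inputs to $\Flow_H\circ g$, and without communicating, the players can construct maps $F_A,F_B:\R^n\to\R^n$ such that:
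\begin{enumerate}
\item[(F1)] $F_A$ and $F_B$ are $C$-Lipschitz and bounded by $C$ in the $\ell_p$ norm.
\item[(F2)] If $z\in\cube$ and $0\le\eta\le1/C$, then $z+\eta F_A(z)$ and $z+\eta F_B(z)$ lie in $\cube$.
\item[(F3)] If $\|F_A(z)+F_B(z)\|_p<c$, then $z$ lies in some $B_v$, and every such $v$ is a solution.
\item[(F4)] If $n\ge4$ is even, then (F3) also holds with $F_A(z)+F_B(z)$ replaced by the vector made of the first half of $2F_A(z)$ and the second half of $2F_B(z)$.
\item[(F5)] Outside the sets $B_v$, the vector $F_A(z)+F_B(z)$ is a negative multiple of $z$. If $p=\infty$, every $B_v$ is contained in $\frac12\cube$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Boxes.} Apply Lemma~\ref{lem:separate} to the set of all addresses. Give each vertex $v$ the square $Q_v=4\pos(v)+[-2,2]^2$. A side of $Q_v$ is \emph{open} if $v$ has a neighbor in that direction, and \emph{closed} otherwise. Let $h_v:Q_v\to U$ be the affine map that equals $\varphi(w^-(v))$ on the left side and $\varphi(w^+(v))$ on the right side. It is $C_1$-Lipschitz, and $\|h_v(\zeta)\|_\infty\le11C_1r$. The \emph{box} of $v$ is the convex set
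\[
B_v=\{(\zeta,u):\ \zeta\in Q_v,\ |u-h_v(\zeta)|<2\}.
\]
By (H2) and Lemma~\ref{lem:separate}, distinct vertices with the same position have disjoint boxes. By (H1), neighbors have the same function $h$ on their common side. The root has $h_{v_0}=0$, its square is centered at the origin, and only its right side is open. Moreover,
\begin{equation}\label{eq:cone}
|z|=\zeta_1\ge2\qquad\text{for all }z=(\zeta,u)\in B_v\text{ with }v\ne v_0.
\end{equation}
Indeed, in columns $1,\dots,T-1$ we have $\zeta_1\ge2\ge|\zeta_2|,|u|$ by (H3). In the later columns we have $\zeta_1\ge4T-2$, whereas $|\zeta_2|\le44r+2$ and $|u|\le11C_1r+2$.

\smallskip
\emph{Planar fields.} Identify $\R^2$ with $\C$. Apply the first part of Corollary~\ref{cor:fill} with $\mathcal A=\mathcal X^2$, $\mathcal B=\mathcal Y^2$, and $\mathcal R=\mathcal A\times\mathcal B$. It gives Lipschitz loops $a_{xx'},b_{yy'}:[-1,1]\to\C$, all based at $-1/2$, such that $a_{xx'}+b_{yy'}$ avoids $0$ and has winding number $g(x,y)-g(x',y')$.

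For each vertex $v$ we define maps $a_v,b_v:\partial S\to\C$, matching the sides of $S$ with those of $Q_v$.
\begin{itemize}
\item Let $v'$ be the right or upper neighbor of $v$. On the side that they share, both vertices use the loops indexed by the players' symbols on the arcs $vv'$ and $v'v$, in this order. The side is traversed counterclockwise for $v$, and hence clockwise for $v'$.
\item On the closed sides of a vertex $v\ne v_0$, put $a_v=b_v=-1/2$.
\item On the three closed sides of the root, put $a_{v_0}(s)=b_{v_0}(s)=-\frac12\bigl(s_1,(1-s_1)s_2\bigr)$.
\end{itemize}
These definitions agree at the corners. As we go counterclockwise along the closed sides of the root, $a_{v_0}+b_{v_0}$ follows the polygon $(-1,0)$, $(1,-2)$, $(1,2)$, $(-1,0)$, which has winding number $1$. So for every $v$, the winding number of $a_v+b_v$ along $\partial S$ is $\exc_X(v)$.

Now apply the second part of Corollary~\ref{cor:fill} at $v$. Here $\mathcal A$ and $\mathcal B$ are the sets of possible symbols of the two players on the arcs at $v$, and $\mathcal R$ is the set of pairs that give $\exc_X(v)=0$. We obtain extensions of $a_v$ and $b_v$ to $S$, where $a_v$ depends only on the symbols of player $A$ and $b_v$ only on those of player $B$. The data at $v$ depend only on which sides are open and on whether $v$ is the root. We use the same extensions for vertices of the same type, so only finitely many maps occur. Hence there are absolute constants $C_2\ge1$ and $c_2>0$ such that all these maps are $C_2$-Lipschitz and bounded by $C_2$, and
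\begin{equation}\label{eq:nozero}
|a_v+b_v|\ge c_2\text{ on }S\qquad\text{whenever }\exc_X(v)=0.
\end{equation}

We regard $a_v$ and $b_v$ as maps on $Q_v$, by first translating $Q_v$ to $[-2,2]^2$ and then clipping to $S$. Let $\kappa_v(\zeta)$ be the minimum of $1$ and the $\ell_\infty$ distance from $\zeta$ to the union of the corners and the closed sides of $Q_v$. If $\kappa_v(\zeta)<1$, then $\zeta$ is clipped to a corner or a closed side of $S$. Neighbors have the same functions $a$, $b$, and $\kappa$ on their common side.

\smallskip
\emph{The maps $F_A$ and $F_B$.} Put $\Lambda=14C_2$. The default field is $D(z)=-z/\max\{1,|z|\}$, which is $2$-Lipschitz and bounded by $1$ in the norm $|\cdot|$. Outside the boxes, let $F_A=F_B=D/2$ and $\alpha=0$. For $z=(\zeta,u)\in B_v$, let
\begin{align*}
\alpha=\alpha(z)&=\kappa_v(\zeta)\cdot\min\{1,\,2-|u-h_v(\zeta)|\},\\
F_A(z)&=\tfrac{1-\alpha}2D(z)+\alpha\cdot\Bigl(a_v(\zeta),\ \tfrac\Lambda2(h_v(\zeta)-u)\Bigr),\\
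F_B(z)&=\tfrac{1-\alpha}2D(z)+\alpha\cdot\Bigl(b_v(\zeta),\ \tfrac\Lambda2(h_v(\zeta)-u)\Bigr).
\end{align*}
These definitions are consistent. Two boxes can meet only over the boundaries of their squares. If $\zeta\in\partial Q_v$ and the formula for $v$ gives $\alpha>0$, then $\zeta$ is in the interior of an open side. In that case $z$ also lies in the box of the neighbor across that side, where the formulas give the same values, and it lies in no third box.

\smallskip
\emph{Proof of (F1).} For each square $Q$ of the tiling $4\Z^2+[-2,2]^2$, the preceding argument shows that the maps on $Q\times U$ are given by the formulas for the boxes over $Q$, and by $D/2$ elsewhere. They are continuous on $Q\times U$, because $\alpha\to0$ as $|u-h_v(\zeta)|\to2$. So they are continuous on $\R^n$.

On a single box, they are sums of products of functions whose sizes and Lipschitz constants have absolute bounds. Every segment splits into finitely many intervals, each of which lies in a box or avoids all boxes. So the Lipschitz bound holds globally, and \eqref{eq:equiv} transfers both bounds to the $\ell_p$ norm.

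\smallskip
\emph{Proof of (F2) and (F5).} For $z\in B_v$ we can write
\[
F_A(z)=\frac{1-\alpha}{2\max\{1,|z|\}}\,(0-z)+\frac{\alpha\Lambda}2\,(z^*-z),\qquad z^*=\Bigl(\zeta+\tfrac2\Lambda a_v(\zeta),\ h_v(\zeta)\Bigr).
\]
Outside the boxes only the first term is present. By (H3) we have $\|z^*\|_\infty=O(r)$, so $z^*\in\cube$ if $C$ is large. For $\eta\le2/\Lambda$, the point $z+\eta F_A(z)$ is a convex combination of $z$, $0$, and $z^*$. The same holds for $F_B$, which gives (F2).

The first part of (F5) holds by definition. For $p=\infty$, every $z\in B_v$ has $\|z\|_\infty\le|\zeta|+11C_1r+2=O(r)$, which gives the second part.

\smallskip
\emph{Proof of (F3) and (F4).} Suppose that $z$ lies in no box, or in the box of a vertex $v$ that is not a solution. We show that for every $\chi\in U$ with $|\chi|\le2C_2$,
\begin{equation}\label{eq:large}
|F_A(z)+F_B(z)+\alpha(z)\chi|\ge\min\{c_2,3/16\}.
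\end{equation}
If $z$ lies in no box, then $|z|\ge2$, and the left side is $|D(z)|=1$. So let $z\in B_v$. Write $D(z)=(D_\zeta,D_u)$, $G=a_v(\zeta)+b_v(\zeta)$, and $\rho=|u-h_v(\zeta)|$. The vector in \eqref{eq:large} has the two components
\[
P=(1-\alpha)D_\zeta+\alpha G,\qquad V=(1-\alpha)D_u+\alpha\bigl(\Lambda(h_v(\zeta)-u)+\chi\bigr).
\]
If $v\ne v_0$, then the first coordinate of $D_\zeta$ is $-1$ by \eqref{eq:cone}. There are three cases.

\begin{enumerate}
\item $\rho\le1$ and $\kappa_v(\zeta)=1$. Then $\alpha=1$, and $|P|=|G|\ge c_2$ by \eqref{eq:nozero}.

\item $\rho\le1$ and $\kappa_v(\zeta)<1$. If $v\ne v_0$, then $G=(-1,0)$, so the first coordinate of $P$ is $-1$.

If $v=v_0$, then $1<|\zeta|=|z|\le2$, and $\zeta$ is clipped to a point $s$ with $s_1=-1$ or $|s_2|=1$. For the usual inner product of $\R^2$ we get $\langle D_\zeta,-\zeta\rangle\ge1$ and
\[
\langle G,-\zeta\rangle=s_1\zeta_1+(1-s_1)s_2\zeta_2\ge s_1^2+(1-s_1)s_2^2\ge3/4.
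\]
So $3/4\le\langle P,-\zeta\rangle\le4|P|$.

\item $\rho>1$. If $v=v_0$, then $1<|u|\le|z|\le2$ and $V=-\bigl(\frac{1-\alpha}{|z|}+\alpha\Lambda\bigr)u+\alpha\chi$. So $|V|\ge\frac{1-\alpha}2+12C_2\alpha\ge\frac12$.

If $v\ne v_0$ and $\alpha\le1/(6C_2)$, then $|P|\ge1-\alpha-2C_2\alpha\ge\frac12$.

If $v\ne v_0$ and $\alpha>1/(6C_2)$, then $|V|\ge12C_2\alpha-1\ge1$.
\end{enumerate}

This proves \eqref{eq:large}. Taking $\chi=0$ and using \eqref{eq:equiv} gives (F3).

For (F4), let $\Sigma$ be the map that negates the second half of the coordinates. The vector in (F4) is $F_A(z)+F_B(z)+\Sigma(F_A(z)-F_B(z))$. The last term is zero outside the boxes. In $B_v$ it equals $\alpha\chi$, where $\chi=\Sigma\bigl(a_v(\zeta)-b_v(\zeta),\,0\bigr)$. Each of $I_1,I_2$ is split equally between the two halves, so $\chi\in U$. Also $|\chi|\le2C_2$, so \eqref{eq:large} applies.
\end{proof}

\subsection{Proof of the Main Theorems}

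Let $c,C$ be the constants of Theorem~\ref{thm:fields}, and write $F=F_A+F_B$. A point $z$ as in (F3) or (F4) reveals a solution of $\Flow_H\circ g$ with no further communication. By (H4) and Theorem~\ref{thm:GP}, there are absolute constants $c_1>0$ and $r_0$ such that
\begin{equation}\label{eq:hard}
\text{for $r\ge r_0$, finding such a point takes at least $(c_1r)^{n-1}$ bits.}
\end{equation}

\begin{theorem}\label{thm:balanced}
There is an absolute constant $c_0>0$ such that the following holds for $n\ge2$, $p\in[1,\infty]$, $0<\gamma\le1$, and $0<\eps\le c_0\gamma$. The problems $\Comp_{p,n,\eps,1+\gamma,1+\gamma}$ and $\Mean_{p,n,\eps,1+\gamma,1+\gamma}$ have randomized communication complexity at least $(c_0\gamma/\eps)^{n-1}$. For even $n\ge4$, so does $\Concat_{p,n,\eps,2+2\gamma,2+2\gamma}$.
\end{theorem}

\begin{proof}
Put $\eta=c\gamma/(2C^2)$ and $r=\lfloor c\eta/(8C\eps)\rfloor$. If $c_0$ is small enough, then $r\ge r_0$ and $c_1r\ge c_0\gamma/\eps$. By (F1) and (F2), the maps
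\[
f_A(z)=z+\eta F_A(z),\qquad f_B(z)=z+\eta F_B(z)
\]
send $\cube$ to itself and are $(1+\gamma)$-Lipschitz. Rescaling $\cube$ to $[0,1]^n$ preserves Lipschitz constants. An $\eps$-approximate fixed point of the rescaled instance gives a point $z\in\cube$ whose displacement is at most $2R\eps\le c\eta/4$.

For the mean, the displacement is $\eta F(z)/2$, so $\|F(z)\|_p\le c/2$. For the composition,
\[
\|f_B(f_A(z))-z-\eta F(z)\|_p=\eta\,\|F_B(z+\eta F_A(z))-F_B(z)\|_p\le\eta^2C^2\le c\eta/2,
\]
so $\|F(z)\|_p\le3c/4$. In both cases (F3) applies.

For the concatenation, player $A$ keeps the first half of $f_A$ and player $B$ keeps the second half of $f_B$. Because of the normalization, this multiplies the Lipschitz constants by at most $2^{1/p}\le2$. The displacement is $\eta/2$ times the vector in (F4), so (F4) applies.

In all three cases the bound follows from \eqref{eq:hard}.
\end{proof}

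Theorem~\ref{thm:others} follows from Theorem~\ref{thm:balanced} and Lemma~\ref{lem:upper}. For Theorem~\ref{thm:main} it remains to handle unequal Lipschitz constants, one of which may be less than $1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Lemma~\ref{lem:upper}. For the lower bound, put
\[
\gamma=\min\{1,\sqrt{\lambda_A\lambda_B}-1\},\qquad
\theta_A=\min\Bigl\{1,\frac{\lambda_A}{1+\gamma}\Bigr\},\qquad
\theta_B=\min\Bigl\{1,\frac{\lambda_B}{1+\gamma}\Bigr\}.
\]
Given $(1+\gamma)$-Lipschitz maps $f_A,f_B$ on $[0,1]^n$, define
\[
f'_A(z)=\theta_A\,f_A(\clip(z/\theta_B)),\qquad f'_B(z)=\theta_B\,f_B(\clip(z/\theta_A)).
\]
The Lipschitz constant of $f'_A$ is at most $(1+\gamma)\theta_A/\theta_B$. If $\theta_B=1$, this is at most $\lambda_A$ by the choice of $\theta_A$. Otherwise it is at most $(1+\gamma)^2/\lambda_B\le\lambda_A$. Symmetrically, $f'_B$ is $\lambda_B$-Lipschitz.

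Let $f=f_B\circ f_A$ and $z'=\clip(z/\theta_B)$. Then $f'_B(f'_A(z))=\theta_Bf(z')$, and so
\[
\|f(z')-z'\|_p\le\|f(z')-z/\theta_B\|_p=\|f'_B(f'_A(z))-z\|_p/\theta_B.
\]
Theorem~\ref{thm:balanced} now gives the lower bound $(c_0\gamma\theta_B/\eps)^{n-1}$ for $\eps\le c_0\gamma\theta_B$. Finally, $\gamma\ge\frac13\min\{1,\lambda_A\lambda_B-1\}$ and $\theta_B\ge\frac12\min\{1,\lambda_B\}$.
\end{proof}

\begin{remark}\label{rem:query}
The value of $(f_A+f_B)/2$ at a point depends only on the symbols at one vertex of $H$. So the players can simulate an exact query to it with $O(1)$ bits. Hence, in every $\ell_p$ norm and for $\eps\le c_0\gamma$, finding an $\eps$-approximate fixed point of a $(1+\gamma)$-Lipschitz map of $[0,1]^n$ takes $(\Omega(\gamma/\eps))^{n-1}$ randomized queries, with an absolute hidden constant.
\end{remark}

We end the section with the multiparty problem. Player $i\in[k]$ holds a $\lambda$-Lipschitz map $f_i:[0,1]^n\to[0,1]^n$, all messages are broadcast, and the goal is an $\eps$-approximate fixed point of $f_k\circ\dots\circ f_1$.

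\begin{corollary}\label{cor:multi}
There is an absolute constant $c'>0$ such that, for $p=\infty$, $n\ge4$, $k\ge4$, $\lambda\ge2$, and $\eps\le c'$, the $k$-party problem needs at least $(c'\lambda^{k-3}/\eps)^{\lfloor n/2\rfloor-1}=\lambda^{\Omega(nk)}$ bits of randomized communication.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:fields} in dimension $\lfloor n/2\rfloor$ with $r=\lfloor c\lambda^{k-3}/(8C^2\eps)\rfloor$. If $c'$ is small enough, then $r\ge r_0$ and $R\ge2\lambda^{k-3}$. On $\cube\times\cube$ define
\begin{align*}
f_1(z,s)&=\bigl(z,\ \tfrac1{2C}F_A(z)\bigr), & f_2(z,s)&=\bigl(z,\ \clip(s+\tfrac1{2C}F_B(z))\bigr),\\
f_i(z,s)&=\bigl(z,\ \clip(\lambda s)\bigr)\quad(2<i<k), & f_k(z,s)&=\bigl(\clip(z+s),\ 0\bigr).
\end{align*}
If $n$ is odd, every map sends the spare coordinate to $0$. All these maps are $\lambda$-Lipschitz.

Put $\eta=\lambda^{k-3}/(2C)$. Then $\eta\|F(z)\|_\infty\le R/2$, so the second component is never clipped in the composition. We also have $z+\eta F(z)\in\cube$. In a box this holds because $\|z\|_\infty\le R/2$ by (F5), and outside the boxes it holds because $F(z)$ is a negative multiple of $z$. So the composition is $(z,s)\mapsto(z+\eta F(z),0)$.

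After rescaling, an $\eps$-approximate fixed point gives $\eta\|F(z)\|_\infty\le2R\eps<c\eta$. Player $A$ can simulate the first party and player $B$ all the others, so \eqref{eq:hard} applies.
\end{proof}

\section{Concatenation Sperner Problem}\label{sec:sperner}

We write points of the $d$-simplex $\Delta^d$ in barycentric coordinates $(z_0,\dots,z_d)$. A \emph{Sperner-coloring} of a triangulation gives each vertex $z$ a color $i$ with $z_i>0$. A $d$-simplex of the triangulation is \emph{panchromatic} if its vertices have all $d+1$ colors. In $\Sp^t_{d,N}$, player $A$ gets the classes of the colors $0,\dots,t-1$, player $B$ gets the remaining classes, and they must output a panchromatic simplex.

The standard triangulation has as vertices the points whose coordinates have a given common denominator. Its simplices have diameter $O_d(N^{-1/d})$. So Theorem~\ref{thm:sperner} is a special case of the following statement. As in \cite{GKP21}, we separate the two players' colors by a hyperplane.

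\begin{theorem}
Fix $d$ and $t$ with $3\le t\le d-2$, and let $k=\min\{t-1,d-t\}$. Suppose that all simplices of the triangulation have diameter at most $\mu$, where $\mu$ is small enough in terms of $d$. Then $\CC(\Sp^t_{d,N})=\Omega_d(\mu^{-(2k-1)})$.
\end{theorem}

\begin{proof}
Let $f_A,f_B$ be an instance of $\Concat_{\infty,2k,\eps,4,4}$, and note that $2k\ge4$. Define $\jmath:[0,1]^k\to\Delta^{t-1}$ and $\varrho:\Delta^{t-1}\to[0,1]^k$ by
\[
\jmath(x)=\Bigl(1-\sum_{i=1}^k\frac{x_i}k,\ \frac{x_1}k,\dots,\frac{x_k}k,\ 0,\dots,0\Bigr),\qquad
\varrho(\xi)=\bigl(\min\{1,k\xi_i\}\bigr)_{i=1}^k.
\]
Both maps are $O_d(1)$-Lipschitz, and $\varrho\circ\jmath$ is the identity. Define $\jmath'$ and $\varrho'$ in the same way for $\Delta^{d-t}$.

Write each $z\in\Delta^d$ as $(\theta\xi,(1-\theta)\xi')$ with $\xi\in\Delta^{t-1}$, $\xi'\in\Delta^{d-t}$, and $\theta\in[0,1]$. When $\theta\in\{0,1\}$, fix the undetermined point arbitrarily. Put $Y(z)=(\varrho(\xi),\varrho'(\xi'))\in[0,1]^{2k}$.

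Player $A$ colors the vertices with $\theta\ge1/2$. She gives $z$ a color $i$ such that $\xi_i>0$ and $\jmath(f_A(Y(z)))_i\le\xi_i$. Such an $i$ exists because both vectors are nonnegative and sum to one. Player $B$ colors the vertices with $\theta<1/2$ in the same way, using $\xi'$, $\jmath'$, $f_B$, and his own colors. The result is a Sperner-coloring.

A panchromatic simplex has vertices of both players. So $\theta=1/2\pm O_d(\mu)$ on it, and $\xi$, $\xi'$, and $Y$ vary by $O_d(\mu)$ over it. Let $z$ be one of its vertices. All colors of player $A$ occur in the simplex, so
\[
\jmath(f_A(Y(z)))_i\le\xi_i+O_d(\mu)\qquad\text{for all }0\le i<t.
\]
Both vectors sum to one, so they are within $O_d(\mu)$ of each other. Applying $\varrho$ gives $\|f_A(Y(z))-\varrho(\xi)\|_\infty=O_d(\mu)$. Likewise $\|f_B(Y(z))-\varrho'(\xi')\|_\infty=O_d(\mu)$.

Thus $Y(z)$ solves the instance for some $\eps=\Theta_d(\mu)$, and Theorem~\ref{thm:balanced} with $\gamma=1$ gives the bound.
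\end{proof}

\section{Conclusion}

For fixed Lipschitz constants in the ranges of Theorems~\ref{thm:main} and~\ref{thm:others}, the three Brouwer problems have communication complexity $(\Theta(1/\eps))^{n-1}$ in every $\ell_p$ norm, with or without randomness. The Concatenation Sperner problem in fixed dimension is hard exactly when each player holds at least three colors.

Our constants do not match as functions of the Lipschitz constants. In particular, the lower bound of Theorem~\ref{thm:main} does not grow when $\lambda_A$ and $\lambda_B$ become large.

\begin{open}
How does $\CC(\Comp_{\param})$ depend on $\lambda_A$ and $\lambda_B$ when they are large and $m=n$?
\end{open}

For odd $d\ge5$ and an equal split of the colors, Theorem~\ref{thm:sperner} gives $\Omega(N^{1-2/d})$. We do not know whether this is optimal.

\begin{open}
What is the correct exponent of $N$ in $\CC(\Sp^t_{d,N})$ for $3\le t\le d-2$?
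\end{open}

\begin{thebibliography}{GKP21}

\bibitem[BR17]{BR17}
Yakov Babichenko and Aviad Rubinstein.
\newblock Communication complexity of approximate Nash equilibria.
\newblock In {\em STOC}, pages 878--889, 2017.

\bibitem[Bro12]{B12}
L.~E.~J. Brouwer.
\newblock \"Uber Abbildung von Mannigfaltigkeiten.
\newblock {\em Mathematische Annalen}, 71:97--115, 1912.

\bibitem[CD08]{CD08}
Xi Chen and Xiaotie Deng.
\newblock Matching algorithmic bounds for finding a Brouwer fixed point.
\newblock {\em J. ACM}, 55(3):13:1--13:26, 2008.

\bibitem[Clo53]{Clos53}
Charles Clos.
\newblock A study of non-blocking switching networks.
\newblock {\em Bell System Technical Journal}, 32(2):406--424, 1953.

\bibitem[CT07]{CT07}
Xi Chen and Shang-Hua Teng.
\newblock Paths beyond local search: A tight bound for randomized fixed-point computation.
\newblock In {\em FOCS}, pages 124--134, 2007. The bound is quoted from arXiv:cs/0702088.

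\bibitem[Dia25]{Dia25}
Jelena Diakonikolas.
\newblock Pushing the complexity boundaries of fixed-point equations: Adaptation to contraction and controlled expansion.
\newblock arXiv:2506.17698, 2025.

\bibitem[EL75]{EL75}
Paul Erd\H{o}s and L\'aszl\'o Lov\'asz.
\newblock Problems and results on 3-chromatic hypergraphs and some related questions.
\newblock In {\em Infinite and Finite Sets}, pages 609--627. North-Holland, 1975.

\bibitem[GG12]{GG12}
Misha Gromov and Larry Guth.
\newblock Generalizations of the Kolmogorov--Barzdin embedding estimates.
\newblock {\em Duke Math. J.}, 161(13):2549--2603, 2012.

\bibitem[GKP21]{GKP21}
Anat Ganor, Karthik C.~S., and D\"om\"ot\"or P\'alv\"olgyi.
\newblock On communication complexity of fixed point computation.
\newblock {\em ACM Trans. Economics and Computation}, 9(4), 2021. Open questions are numbered as in arXiv:1909.10958.

\bibitem[GP18]{GP18}
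Mika G\"o\"os and Toniann Pitassi.
\newblock Communication lower bounds via critical block sensitivity.
\newblock {\em SIAM J. Comput.}, 47(5):1778--1806, 2018.

\bibitem[GR18]{GR18}
Mika G\"o\"os and Aviad Rubinstein.
\newblock Near-optimal communication lower bounds for approximate Nash equilibria.
\newblock In {\em FOCS}, 2018. arXiv:1805.06387.

\bibitem[Hat75]{Hat75}
Akio Hattori.
\newblock Topology of $\C^n$ minus a finite number of affine hyperplanes in general position.
\newblock {\em J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 22:205--219, 1975.

\bibitem[HN12]{HN12}
Trinh Huynh and Jakob Nordstr\"om.
\newblock On the virtue of succinct proofs: Amplifying communication complexity hardness to time-space trade-offs in proof complexity.
\newblock In {\em STOC}, pages 233--248, 2012.

\bibitem[HPV89]{HPV89}
Michael~D. Hirsch, Christos~H. Papadimitriou, and Stephen~A. Vavasis.
\newblock Exponential lower bounds for finding Brouwer fix points.
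\newblock {\em J. Complexity}, 5(4):379--416, 1989.

\bibitem[HR23]{HR23}
Alexandros Hollender and Aviad Rubinstein.
\newblock Envy-free cake-cutting for four agents.
\newblock In {\em FOCS}, 2023. arXiv:2311.02075.

\bibitem[Nas51]{N51}
John Nash.
\newblock Non-cooperative games.
\newblock {\em Annals of Mathematics}, 54(2):286--295, 1951.

\bibitem[PS02]{PS02}
Stefan Papadima and Alexander~I. Suciu.
\newblock Higher homotopy groups of complements of complex hyperplane arrangements.
\newblock {\em Advances in Mathematics}, 165(1):71--100, 2002.

\bibitem[Rub16]{R16}
Aviad Rubinstein.
\newblock Settling the complexity of computing approximate two-player Nash equilibria.
\newblock In {\em FOCS}, pages 258--265, 2016.

\bibitem[RW16]{RW16}
Tim Roughgarden and Omri Weinstein.
\newblock On the communication complexity of approximate fixed points.
\newblock In {\em FOCS}, pages 229--238, 2016.

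\end{thebibliography}

\end{document}
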